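\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Gr}{\mathcal G}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem*{rem}{Remark}
\title{\bfseries Finite bases for identities of finite Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1964, S.~Oates and M.~B.~Powell proved that the identities of any finite group have a finite basis.
In 1979, M.~R.~Vaughan-Lee showed that this fails for finite loops.
We solve the finite basis problem for finite Bol loops and finite Bruck loops.
For every prime $p$, we construct a finite Bol loop of exponent $p$ that lies in no finitely based locally finite variety.
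For $p=2$ it is a Bruck loop.
In contrast, we prove that every finite Bruck loop of odd order is finitely based.
The construction also gives a non-finitely based Steiner loop of order $512$.
\end{abstract}

\begin{quote}\small
{\bfseries Key words:} finite basis of identities, inherently non-finitely based algebra, Bol loop, Bruck loop, Steiner loop, right alternative algebra, Cross variety.
\end{quote}

\section*{Introduction}

An algebraic system is \textit{finitely based} if all its identities follow from finitely many of them.
In 1964, S.~Oates and M.~B.~Powell~\cite{OP} proved that every finite group is finitely based.
Their theorem was extended to finite associative, Lie, alternative, and Jordan rings (see the survey~\cite{Drensky}).
S.~V.~Polin~\cite{Polin} showed that it fails for arbitrary finite rings, I.~M.~Isaev~\cite{Isaev86} that it fails for right alternative ones, and R.~M.~Bryant~\cite{Bryant} that it fails for groups with a distinguished element.

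For loops, T.~Evans~\cite{Evans} proved that finite commutative Moufang loops are finitely based.
In 1979, M.~R.~Vaughan-Lee~\cite{VL79} constructed a finite loop that is not finitely based.
Later, he proved that nilpotent loops of prime power order are finitely based~\cite{VL83}.
These results raise the question of which classical varieties of loops inherit the Oates--Powell theorem.
As far as we know, it has not been answered for Bol loops, Bruck loops, or Steiner loops.

\medskip
We regard loops as algebras with multiplication, two divisions, and unit. Consider the identities
\begin{align}
((xy)z)y&=x((yz)y)\quad(\textit{the right Bol identity}),\label{bol}\\
(xy)^{-1}&=x^{-1}y^{-1}\quad(\textit{the automorphic inverse identity}),\label{aip}\\
xy=yx,&\quad x(xy)=y\quad(\textit{the Steiner identities}).\label{st}
\end{align}
A \textit{Bol loop} is a loop satisfying~\eqref{bol}. Such loops are power-associative~\cite{Robinson}.
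A \textit{Bruck loop} is a Bol loop satisfying~\eqref{aip}; in particular, every Bol loop of exponent $2$ is a Bruck loop.
A \textit{Steiner loop} is a loop satisfying~\eqref{st}. Steiner loops of order $v+1$ correspond to Steiner triple systems on $v$ points.

A finite loop is \textit{inherently non-finitely based} if it belongs to no finitely based locally finite variety.
In that case no finite loop containing it is finitely based.
We prove the following

\begin{theorem*}
\begin{enumerate}
\item For every odd prime $p$, there is an inherently non-finitely based Bol loop of order $p^{10}$ and exponent $p$.
\item There is an inherently non-finitely based Bruck loop of order $2^9$ and exponent $2$.
\item There is an inherently non-finitely based Steiner loop of order $2^9$.
\item Every finite Bruck loop of odd order is finitely based. Moreover, it generates a variety with finitely many subvarieties, all finitely based.
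\end{enumerate}
\end{theorem*}

Bruck loops of odd prime power order are nilpotent~\cite{Gl64}, so they are finitely based by~\cite{VL83}.
A Bruck loop of odd order need not be nilpotent, and the general case requires a different argument.

J.~D.~Phillips and P.~Vojt\v echovsk\'y~\cite{PV} showed that there are exactly fourteen varieties of loops of Bol--Moufang type.
Three of them consist of Moufang loops: groups, extra loops, and Moufang loops.
Two are the varieties of right and left Bol loops, and each of the other nine contains all Steiner loops.
Thus the Theorem gives the following

\begin{cor*}
Every variety of Bol--Moufang type that is not contained in the variety of Moufang loops contains an inherently non-finitely based finite loop.
\end{cor*}

The negative statements are obtained by encoding a space of triangular matrices in a loop.
The use of such spaces to obtain inherently non-finitely based linear algebras goes back to I.~M.~Isaev~\cite{Isaev89} and to I.~M.~Isaev and A.~V.~Kislitsin~\cite{IK}.
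The positive statement is reduced to the theory of Cross varieties of groups.
The main step is Proposition~\ref{pr local}, which controls a group through its subgroups generated by boundedly many elements of a normal generating set.

\section{Loops defined by spaces of operators}

\subsection{Common notations}

All mappings act on the right. We use the following notations:
\begin{trivlist}
\item $F$ is the field with $p$ elements, where $p$ is prime;
\item $F\langle y_1,\dots,y_n\rangle$ is the free associative algebra with unit;
\item $T$ is the algebra of upper triangular $2\times2$ matrices over $F$, acting on $F^2$;
\item $\Rad R$ is the radical of a finite-dimensional algebra $R$;
\item $\Var G$ is the variety generated by $G$, and $x^g=g^{-1}xg$.
\end{trivlist}

\subsection{Locally triangular pairs}

A \textit{pair} $(\Theta,W)$ consists of a vector space $W$ over $F$ and a finite-dimensional subspace $\Theta\subseteq\End W$.
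We call it \textit{$n$-triangular} if every $f\in F\langle y_1,\dots,y_n\rangle$ that vanishes identically on $T$ also vanishes identically on $\Theta$.
The following lemma is a form of the phenomenon found in~\cite{Isaev89,IK}.

\begin{lm}\label{lm triang}
For every $n$, there are an $n$-triangular pair $(\Theta,W)$ and a vector $w\in W$ such that the set
$\{wA_1\cdots A_k\mid k\geqslant0,\ A_i\in\Theta\}$ is infinite.
\end{lm}

\begin{proof}
Put $\Omega=F^{n+1}$, and let $W$ have a basis $e_{k,\omega}$, where $k\geqslant0$ and $\omega\in\Omega$.
Define an operator $\Delta_\lambda$ for each function $\lambda:\Omega\to F$, and an operator $Z$, by
$$
e_{k,\omega}\Delta_\lambda=\lambda(\omega)e_{k,\omega},\qquad
e_{k,\omega}Z=\sum_{\omega'\in\Omega}e_{k+1,\omega'}.
$$
Let $\Theta$ consist of all $\Delta_\lambda+\beta Z$ with $\lambda$ linear and $\beta\in F$.

Take $A_i=\Delta_{\lambda_i}+\beta_iZ\in\Theta$ for $i=1,\dots,n$.
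The subspace $\Omega_0=\bigcap_i\ker\lambda_i$ is nonzero, so $p$ divides $|\Omega_0|$.
Any polynomial $\mu$ in $\lambda_1,\dots,\lambda_n$ is constant on the cosets of $\Omega_0$.
Hence $\sum_\omega\mu(\omega)=0$, and $Z\Delta_\mu Z=0$.
Therefore, when a product of the $A_i$ is expanded, only the terms with at most one factor $Z$ survive.
It follows, first for monomials and then for every $f$, that
$$
e_{k,\omega}f(A_1,\dots,A_n)=f_{11}(\omega)e_{k,\omega}+\sum_{\omega'}f_{12}(\omega,\omega')e_{k+1,\omega'},
$$
where $f_{11}$ and $f_{12}$ are the entries in the first row of
$$
f(B_1,\dots,B_n),\qquad
B_i=\begin{pmatrix}\lambda_i(\omega)&\beta_i\\0&\lambda_i(\omega')\end{pmatrix}\in T.
$$
Thus the pair is $n$-triangular.

The characteristic function $\delta$ of $0\in\Omega$ is a polynomial in all $n+1$ coordinates.
So $\Delta_\delta$ lies in the unital algebra generated by $\Theta$.
Since $e_{k,0}Z\Delta_\delta=e_{k+1,0}$, we may take $w=e_{0,0}$.
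\end{proof}

\subsection{Rules}

A \textit{rule} consists of a finite vector space $U$ over $F$, an integer $r\geqslant1$, and invertible $r\times r$ matrices
$\varphi_{\alpha,\beta}(y,z)$, $\psi_{\alpha,\beta}(y,z)$ over $F\langle y,z\rangle$, indexed by $\alpha,\beta\in U$, such that
$$
\varphi_{\alpha,0}(y,0)=\psi_{0,\beta}(0,z)=1.
$$
Given a pair $(\Theta,W)$, put $V=U\times\Theta$ and $M=W^r$.
For $a=(\alpha,A)$ and $b=(\beta,B)$ in $V$, write $\varphi(a,b)=\varphi_{\alpha,\beta}(A,B)\in\End M$, and define $\psi(a,b)$ similarly.
The multiplication
\begin{equation}\label{mult}
(a,m)(b,m')=\bigl(a+b,\ m\varphi(a,b)+m'\psi(a,b)\bigr)
\end{equation}
makes $V\times M$ a loop with unit $(0,0)$. We denote it by $\Lp(\Theta,W)$.
Note that
$$
|\Lp(T,F^2)|=|U|\,p^{3+2r}.
$$

\begin{lm}\label{lm transfer}
If $(\Theta,W)$ is $n$-triangular, then $\Lp(\Theta,W)$ satisfies all identities of $\Lp(T,F^2)$ in $n$ variables.
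\end{lm}

\begin{proof}
The two divisions are given by formulas of the same kind as~\eqref{mult}, involving the inverse matrices.
By induction on its length, a loop word $t$ evaluated at elements $x_i=(\alpha_i,A_i,m_i)$ equals
$$
\Bigl(\sum_ik_i\alpha_i,\ \sum_ik_iA_i,\ \sum_im_i\,t_{i,\boldsymbol\alpha}(A_1,\dots,A_n)\Bigr).
$$
Here $k_i\in F$, $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)$, and $t_{i,\boldsymbol\alpha}$ is a matrix over $F\langle y_1,\dots,y_n\rangle$.
Neither $k_i$ nor $t_{i,\boldsymbol\alpha}$ depends on the pair.

Suppose that $t=t'$ holds in $\Lp(T,F^2)$.
Then $k_i=k_i'$, and all entries of the matrices $t_{i,\boldsymbol\alpha}-t'_{i,\boldsymbol\alpha}$ vanish identically on $T$.
These entries therefore vanish on $\Theta$, so $t=t'$ holds in $\Lp(\Theta,W)$.
\end{proof}

Let $S$ be a subloop of $\Lp(\Theta,W)$ containing $V\times\{0\}$.
Since $(0,m)(0,m')=(0,m+m')$, the set
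$$
M(S)=\{m\in M\mid(0,m)\in S\}
$$
is a subspace of $M$.
We call the rule \textit{wide} if, for all pairs and all such $S$,
$$
(w,0,\dots,0)\in M(S)\quad\text{implies}\quad(wA,0,\dots,0)\in M(S)\ \text{ for all }A\in\Theta.
$$

\begin{pr}\label{pr wide}
For a wide rule, the loop $\Lp(T,F^2)$ is inherently non-finitely based.
\end{pr}

\begin{proof}
A finitely based variety containing $\Lp(T,F^2)$ is defined by identities in $n$ variables, for some $n$.
Take $(\Theta,W)$ and $w$ from Lemma~\ref{lm triang}.
By Lemma~\ref{lm transfer}, the variety contains $\Lp(\Theta,W)$.
Since the rule is wide, the finite set $V\times\{0\}$ and the element $(0,(w,0,\dots,0))$ generate an infinite subloop.
Hence the variety is not locally finite.
\end{proof}

\section{Three auxiliary rules}

\subsection{Bol loops of odd exponent}

Let $p$ be odd, $U=F$, and $r=3$. For $a=(\alpha,A)$, define operators on $W^3$ by
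$$
(w_0,w_1,w_2)P_a=(0,\alpha w_0,-w_0A),\qquad
(w_0,w_1,w_2)Q_a=(w_1A+\alpha w_2,0,0).
$$
They are linear in $a$. For $b=(\beta,B)$, we have
\begin{equation}\label{pq}
(w_0,w_1,w_2)P_aQ_b=\bigl(w_0(\alpha B-\beta A),0,0\bigr).
\end{equation}
Consequently,
\begin{equation}\label{rel}
P_aP_b=Q_aQ_b=P_aQ_a=0,\qquad P_aQ_b=-P_bQ_a.
\end{equation}
We set
$$
\varphi(a,b)=1+Q_b,\qquad\psi(a,b)=1+P_a-Q_a=(1+P_a)(1-Q_a).
$$
By~\eqref{rel}, these formulas define a rule.

The resulting loop is the circle loop (cf.~\cite{Goodaire}) of the algebra $V\oplus M$ in which $a\in V$ acts on $M$ by $R_a=Q_a$ and $L_a=P_a-Q_a$.
The relations $R_aR_b=0$, $L_aR_a=0$, and $L_aL_b=[L_b,R_a]$, which follow from~\eqref{rel}, are those of the right alternative metabelian algebras studied in~\cite{Belkin,Isaev86,Kuzmin}.

\begin{lm}\label{lm odd}
This rule is wide, and every $\Lp(\Theta,W)$ is a Bol loop of exponent~$p$.
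\end{lm}

\begin{proof}
Let $x=(a,m)$, $y=(c,k)$, and $z=(b,l)$.
By~\eqref{rel}, the second coordinate of $((xy)z)y$ is
\begin{multline}\label{lhs}
m(1+Q_{b+2c})+k\bigl(2+2P_a-2Q_a+P_{b+c}+P_aQ_{b+c}\bigr)\\
+l\bigl(1+P_a-Q_a+P_c+P_aQ_c\bigr).
\end{multline}
Putting $a=0$ and $m=0$, we get
$$
(yz)y=(b+2c,\ l'),\qquad l'=k(2+P_{b+c})+l(1+P_c).
$$
The second coordinate of $x((yz)y)$ is $m(1+Q_{b+2c})+l'(1+P_a-Q_a)$.
It equals~\eqref{lhs}, because $-P_{b+c}Q_a=P_aQ_{b+c}$ and $-P_cQ_a=P_aQ_c$.
This proves~\eqref{bol}.
Induction on $j$ gives
$$
x^j=\Bigl(ja,\ jm+\tbinom j2mP_a\Bigr),
$$
so $x^p$ is the unit.

Let $m\in M(S)$. Dividing $(b,0)(0,m)$ on the right by $(b,0)$, we obtain
$$
\bigl(0,\ m(1+P_b-Q_b)(1-Q_b)\bigr)=\bigl(0,\ m(1+P_b-2Q_b)\bigr).
$$
Hence $M(S)$ is invariant under all operators $P_b-2Q_b$.
For $a=(1,0)$ and $b=(0,B)$, equality~\eqref{pq} gives
$$
(w,0,0)(P_a-2Q_a)(P_b-2Q_b)=(-2wB,0,0).
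$$
As $p$ is odd, the rule is wide.
\end{proof}

\subsection{Bruck loops of exponent two}

Let $p=2$, $U=F^2$, and $r=2$.
For $b=((\beta_1,\beta_2),B)$, put $u(b)=\beta_1$ and
$$
X_b=\begin{pmatrix}0&B\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\text{or}\quad0,
$$
according as $(\beta_1,\beta_2)=(0,0)$, $(\beta_1,\beta_2)=(0,1)$, or $\beta_1=1$. Then
\begin{equation}\label{xb}
X_b^2=0,\qquad u(b)X_b=0.
\end{equation}
So $\varphi(a,b)=1$ and $\psi(a,b)=1+u(a)X_b$ define a rule.

\begin{lm}\label{lm two}
This rule is wide, and every $\Lp(\Theta,W)$ is a Bol loop of exponent~$2$.
\end{lm}

\begin{proof}
By~\eqref{xb}, we have $(b,l)^2=(0,u(b)\,lX_b)=(0,0)$.
For $x=(a,m)$, $y=(c,k)$, and $z=(b,l)$, relations~\eqref{xb} yield
\begin{gather*}
((xy)z)y=\bigl(a+b,\ m+l+u(a+c)\,lX_b+u(b)\,kX_c\bigr),\\
(yz)y=(b,l'),\qquad l'=l+u(c)\,lX_b+u(b)\,kX_c.
\end{gather*}
They also give $l'X_b=lX_b$.
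Therefore $x((yz)y)=(a+b,\ m+l'+u(a)\,lX_b)$, and~\eqref{bol} follows.

Let $m\in M(S)$ and $u(a)=1$. Then
$$
\Bigl((a,0)\bigl((0,m)(b,0)\bigr)\Bigr)(a+b,0)=(0,\ m+mX_b).
$$
So $M(S)$ is invariant under all $X_b$.
The first two types of these operators send $(w,0)$ to $(0,wB)$, and $(0,wB)$ to $(wB,0)$.
Thus the rule is wide.
\end{proof}

\subsection{Steiner loops}

Let $p=2$, $U=\{0,\varepsilon_1,\varepsilon_2,\varepsilon_3\}\cong F^2$, and $r=2$. Put
$$
E(y)=\begin{pmatrix}y&1\\1&0\end{pmatrix},\qquad
E(y)^{-1}=\begin{pmatrix}0&1\\1&y\end{pmatrix}.
$$
Call three elements $(\varepsilon_i,A_i,m_i)$, $i=1,2,3$, a \textit{block} if
$$
A_1+A_2+A_3=0,\qquad m_1E(A_1)+m_2+m_3=0.
$$
Two elements whose $U$-coordinates are distinct and nonzero lie in a unique block.
We define their product to be its third element.
All other products are coordinatewise sums.
This multiplication has the form~\eqref{mult}, and each of the matrices $\varphi,\psi$ is either $1$ or $E^{\pm1}$ evaluated at $y$, $z$, or $y+z$.
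So we have defined a rule.

\begin{lm}\label{lm steiner}
This rule is wide, and every $\Lp(\Theta,W)$ is a Steiner loop.
\end{lm}

\begin{proof}
The multiplication is commutative.
If $x$ and $y$ are distinct elements of a block, then $x(xy)=y$ by definition.
Otherwise, their $U$-coordinates are linearly dependent, and so are those of $x$ and $xy$.
In this case both products in $x(xy)$ are sums, and again $x(xy)=y$.

Multiplying $(0,0,m)$ successively by $(\varepsilon_1,A,0)$, $(\varepsilon_2,0,0)$, and $(\varepsilon_3,A,0)$, we obtain $(0,0,mE(A))$.
Hence $M(S)$ is invariant under $E(A)+E(0)$, which sends $(w,0)$ to $(wA,0)$.
\end{proof}

\section{Groups generated by a normal subset}

\subsection{Algebras generated by conjugate units}

We need the following form of Yu.~P.~Razmyslov's theorem on central polynomials (see~\cite[\S1.4]{Rowen}).
For every field $K$ and every $d\geqslant1$, there is a multilinear polynomial
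$$
g(x_1,\dots,x_{d^2},y_1,\dots,y_s),
$$
alternating in $x_1,\dots,x_{d^2}$, whose values on $M_d(K)$ are scalar and not all zero.

Let $R$ be an algebra with unit and $Y\subseteq R$. We denote by $R_Y$ the unital subalgebra generated by $Y$.

\begin{lm}\label{lm algebra}
Let $K$ be a finite field, $c\geqslant1$, and $d\geqslant0$. There is an integer $n_0$ with the following property.
Let a finite-dimensional $K$-algebra $R$ be generated by a set $D$ of units such that $x^y\in D$ for all $x,y\in D$.
Suppose that, for all $Y\subseteq D$ with $|Y|\leqslant n_0$,
\begin{enumerate}
\item $(\Rad R_Y)^c=0$;
\item $R_Y/\Rad R_Y$ is a direct sum of algebras $M_j(K)$ with $j\leqslant d$.
\end{enumerate}
Then $(\Rad R)^{c^d}=0$, and every simple $R$-module has dimension at most $d^2$.
\end{lm}

\begin{proof}
We use induction on $d$. For $d=0$, the hypothesis gives $R=0$.
Let $d\geqslant1$ and $q=|K|$. The polynomials
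$$
f_1=[g,z],\qquad f_2=g^q-g,\qquad
f_3=\sum_{i=0}^{d^2}(-1)^ig(x_0,\dots,\widehat{x_i},\dots,x_{d^2},y_1,\dots,y_s)\,x_i
$$
vanish on $M_j(K)$ for $j\leqslant d$.
Indeed, $g$ vanishes on $M_j(K)$ for $j<d$, and $f_3$ is alternating in $d^2+1$ variables.

A \textit{word} will mean a product, possibly empty, of elements of $D$.
Let $\Sigma$ be the set of values of $f_1,f_2,f_3$ on words of length at most $d^2+1$.
Each such value involves at most $h=(d^2+s+1)(d^2+1)$ elements of $D$.
Choose $n_0\geqslant ch$, no smaller than the integer already found for $d-1$.
Any $c$ elements of $\Sigma$ lie in $\Rad R_Y$ for some $Y$ with $|Y|\leqslant n_0$, so their product is zero.
Since $\Sigma$ is stable under conjugation by $D$, we have $\Sigma R\subseteq R\Sigma$.
Hence $I=R\Sigma$ is an ideal and $I^c=0$.

We now work in $\bar R=R/I$.
By $f_1$ and $f_2$, the values of $g$ on words of length at most $d^2+1$ are central and satisfy $\gamma^q=\gamma$.
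They generate a central unital subalgebra $C$ that is a direct sum of copies of $K$.

Call a primitive idempotent $\varepsilon\in C$ \textit{full} if
$$
g(a_1,\dots,a_{d^2},b_1,\dots,b_s)\,\varepsilon\neq0
$$
for some words $a_i,b_j$ of length at most $d^2$.
In this case the displayed element is a nonzero scalar multiple of $\varepsilon$.
By $f_3$, the element $x_0\varepsilon$ lies in the span of the $a_i\varepsilon$ for every word $x_0$ of length at most $d^2+1$.
This span therefore contains $\varepsilon$ and is stable under right multiplication by $D$.
Thus $\dim\bar R\varepsilon\leqslant d^2$.
On the other hand, $g$ does not vanish on any simple quotient of $\bar R\varepsilon$, so such a quotient has dimension at least $d^2$.
Consequently, $\bar R\varepsilon$ is simple of dimension $d^2$.

Let $\varepsilon'$ be the sum of the primitive idempotents of $C$ that are not full, and put $R'=\bar R\varepsilon'$.
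In $R'$, the polynomial $g$ vanishes on all words of length at most $d^2$.
If a subalgebra $R'_Y$ had a quotient $M_d(K)$, that quotient would be spanned by the images of such words.
This is impossible, since $g$ is multilinear.
So $R'$ satisfies the hypotheses with $d-1$ in place of $d$.
As $\bar R$ is the direct sum of $R'$ and simple algebras of dimension $d^2$, and $I^c=0$, the lemma follows by induction.
\end{proof}

\subsection{Abelian sections}

For the rest of this section, $G$ is a nontrivial finite solvable group and $d=\lfloor\log_2|G|\rfloor$.

\begin{lm}\label{lm section}
Let $L\in\Var G$ be finite, and let $C\subseteq B$ be normal subgroups of $L$ such that $B/C$ is an elementary abelian $p$-group.
Let $K$ be a field of characteristic $p$.
Then the $KL$-module $(B/C)\otimes K$ is annihilated by $(\Rad KL)^d$, and its composition factors have dimension at most $d$.
\end{lm}

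\begin{proof}
The group $L$ is a quotient of a subgroup of a finite direct power $G^t$.
Passing to preimages, we may assume that $L\subseteq G^t$.
Take a chief series $G=G_0\supset G_1\supset\cdots$.
Let $d_j$ be the dimension of $G_j/G_{j+1}$ over its prime field, so that $\sum d_j\leqslant d$.

The subgroups $L_j=L\cap G_j^t$ form a normal series of $L$.
The $L$-module $L_j/L_{j+1}$ embeds in a direct sum of $t$ modules of dimension $d_j$.
The induced series of $B/C$ has as its $j$th factor a subquotient of $L_j/L_{j+1}$.
After tensoring with $K$, this factor is annihilated by $(\Rad KL)^{d_j}$ and has composition factors of dimension at most $d_j$.
\end{proof}

\subsection{Passing from small subgroups to the whole group}

We use the Oates--Powell theorem in the form proved by L.~G.~Kov\'acs and M.~F.~Newman~\cite{KN} (see also~\cite[Chap.~5]{Neumann}):

\begin{quote}
Given $e,m,c$, there is a variety of groups with finitely many subvarieties that contains every finite group whose exponent divides $e$, whose chief factors have order at most $m$, and whose nilpotent sections have class at most $c$.
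\end{quote}

Fix primes $p_0,\dots,p_{\ell-1}$ such that $V_\ell(G)=1$, where the verbal subgroups $V_i(H)$ of a group $H$ are defined by
$$
V_0(H)=H,\qquad V_{i+1}(H)=[V_i(H),V_i(H)]\,V_i(H)^{p_i}.
$$

\begin{pr}\label{pr local}
There are an integer $n$ and a group variety $\mathfrak W$ with finitely many subvarieties that have the following property.
Let $H$ be generated by a subset $D$ closed under conjugation, and suppose that any $n$ elements of $D$ generate a group in $\Var G$. Then:
\begin{enumerate}
\item $H$ has a normal series $H=N_0\supseteq\dots\supseteq N_\ell=1$ in which $N_i/N_{i+1}$ is an elementary abelian $p_i$-group; in particular, $H$ is locally finite;
\item if $H$ is finite, then $H\in\mathfrak W$.
\end{enumerate}
\end{pr}

\begin{proof}
Put $e=p_0\cdots p_{\ell-1}$.
For each $i$, choose a finite field $K_i$ of characteristic $p_i$ over which $x^e-1$ splits.
It is a splitting field for every finite group of exponent dividing $e$.
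Let $n_0$ serve in Lemma~\ref{lm algebra} for all $K_i$, with $c=d$, and put $n=2^\ell+n_0$.
We write $H_Y$ for the subgroup generated by $Y\subseteq D$.

Let $N_i$ be generated by all subgroups $V_j(H_Y)$ with $i\leqslant j\leqslant\ell$ and $|Y|\leqslant2^j$.
The subgroups $N_i$ are normal, $N_0=H$, and $N_\ell=1$.
Modulo $N_{i+1}$, the group $N_i$ is generated by the elements
\begin{equation}\label{gens}
w\in V_i(H_X),\qquad X\subseteq D,\quad|X|\leqslant2^i.
\end{equation}
Two such elements $w,w'$ lie in $V_i(H_Y)$ for some $Y$ with $|Y|\leqslant2^{i+1}$.
Therefore $[w,w']$ and $w^{p_i}$ belong to $V_{i+1}(H_Y)\subseteq N_{i+1}$.
This gives the required series.
A solvable group of finite exponent is locally finite, so the first statement is proved.

Now let $H$ be finite. Fix $i$, put $A=N_i/N_{i+1}$, and let $R$ be the image of $K_iH$ in $\End(A\otimes K_i)$.
Take $Y\subseteq D$ with $|Y|\leqslant n_0$, and take $w$ as in~\eqref{gens}.
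Let $B$ be generated by the conjugates of $w$ under $H_Y$.
The group $L=H_YB$ is contained in $H_{X\cup Y}$, so $L\in\Var G$.
The $H_Y$-submodule of $A$ generated by $w$ is $B/(B\cap N_{i+1})$, and $B$ acts trivially on it.
Lemma~\ref{lm section} applies to this section of $L$.

The module $A$ is the sum of these submodules.
Hence the image of $K_iH_Y$ in $R$ satisfies both conditions of Lemma~\ref{lm algebra}.
We conclude that $(\Rad R)^{d^d}=0$ and that the simple $R$-modules have dimension at most $d^2$.

A chief factor of $H$ occurring in $A$ embeds in a simple $R$-module, so its order is at most $|K_i|^{d^2}$.
Next, let $S$ be a $p_i$-subgroup of $H$, and let $\mathfrak a$ be the augmentation ideal of $K_iS$.
Then $\mathfrak a^{d^2}$ annihilates every simple $R$-module, so its image lies in $\Rad R$.
Thus $\mathfrak a^{d^{d+2}}$ annihilates $A\otimes K_i$.
Intersecting a Sylow subgroup of $H$ with the series $\{N_i\}$, we see that its class is at most $\ell d^{d+2}$.
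The same bound then holds for all nilpotent sections of $H$.

The exponent of $H$ divides $e$, and none of these bounds depends on $H$.
The theorem of Kov\'acs and Newman provides $\mathfrak W$.
\end{proof}

\section{Reflections of Bruck loops}

Fix an odd integer $e$, and let $P$ be a Bruck loop satisfying $x^e=1$.
Denote by $\rho_x$ the right multiplication by $x$, and by $\iota$ the inversion.
In every Bol loop, $\rho_{x^k}=\rho_x^k$ for all integers $k$~\cite{Robinson}.
Identities~\eqref{bol} and~\eqref{aip} give
\begin{equation}\label{transl}
\rho_y\rho_x\rho_y=\rho_{(yx)y},\qquad\iota\rho_x\iota=\rho_x^{-1}.
\end{equation}
The \textit{reflection} at $x$ is the permutation
$$
\sigma_x=\iota^{\rho_x}=\iota\rho_{x^2}.
$$
Let $D(P)$ be the set of all reflections, and let $\Gr(P)$ be the group they generate.
We have
\begin{equation}\label{root}
\sigma_1=\iota,\qquad\rho_x=(\sigma_1\sigma_x)^{(e+1)/2}.
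\end{equation}
Thus $\Gr(P)$ is also generated by $\iota$ and the $\rho_x$.
Since squaring is a bijection of $P$, the map $x\mapsto\sigma_x$ is injective and $D(P)=\{\iota\rho_z\mid z\in P\}$.

\begin{lm}\label{lm conj}
For all $x\in P$ and $g\in\Gr(P)$, we have $\sigma_x^g=\sigma_{xg}$.
In particular, $D(P)$ is the conjugacy class of $\iota$.
\end{lm}

\begin{proof}
By~\eqref{transl},
$$
(\iota\rho_z)^\iota=\iota\rho_{z^{-1}},\qquad(\iota\rho_z)^{\rho_y}=\iota\rho_{(yz)y}.
$$
So $D(P)$ is closed under conjugation.
The permutation $\iota\rho_z$ fixes $x$ if and only if $x^{-1}z=x$, that is, $z=x^2$.
Hence $\sigma_x$ is the only reflection fixing $x$.
It remains to observe that $\sigma_x^g$ is a reflection fixing $xg$.
\end{proof}

\begin{lm}\label{lm words}
For every loop word $t(x_1,\dots,x_k)$, there is a group word $\hat t(y_0,\dots,y_k)$, depending only on $t$ and $e$, such that
$$
\sigma_{t(a_1,\dots,a_k)}=\hat t(\sigma_1,\sigma_{a_1},\dots,\sigma_{a_k})\qquad(a_1,\dots,a_k\in P).
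$$
\end{lm}

\begin{proof}
In a Bol loop, $x/y=xy^{-1}$ and $x\backslash y=(x^{-1}(yx))x^{-1}$.
Also, $x^{-1}$ is a non-negative power of $x$.
So we may assume that $t$ involves only multiplication and the unit.
By Lemma~\ref{lm conj}, $\sigma_{xy}=\sigma_x^{\rho_y}$, and~\eqref{root} expresses $\rho_y$ through $\sigma_1$ and $\sigma_y$.
Induction on the length of $t$ completes the proof.
\end{proof}

\section{Proof of the Theorem}

The first three statements follow from Proposition~\ref{pr wide} and Lemmas~\ref{lm odd}, \ref{lm two}, and~\ref{lm steiner}.
The orders are given by the formula $|U|\,p^{3+2r}$.

Let $Q$ be a nontrivial finite Bruck loop of odd order.
By G.~Glauberman's results~\cite{Gl64,Gl68}, the right multiplications of $Q$ generate a group of odd order.
That group is solvable by the Feit--Thompson theorem~\cite{FT}, and it has index $2$ in $G=\Gr(Q)$.
Therefore $Q$ has odd exponent $e$, and we can choose $p_0=2$ and odd primes $p_1,\dots,p_{\ell-1}$ with $V_\ell(G)=1$.
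Let $n$ and $\mathfrak W$ be given by Proposition~\ref{pr local}.

The free group of rank $n$ in $\Var G$ is finite, so it has a finite set of defining relators $w_1,\dots,w_s$.
Let $\mathfrak U$ be the variety of Bruck loops defined by
\begin{equation}\label{basis}
x^e=1,\qquad z\,w_j(\sigma_{x_1},\dots,\sigma_{x_n})=z,\quad j=1,\dots,s.
\end{equation}
These are loop identities, because $z\sigma_x=z\sigma_x^{-1}=z^{-1}x^2$.
Thus $\mathfrak U$ is finitely based, and it contains $Q$.
For $P\in\mathfrak U$, any $n$ reflections generate a group in $\Var G$.
By Lemma~\ref{lm conj}, Proposition~\ref{pr local} applies to $H=\Gr(P)$ and $D=D(P)$.

\begin{lm}\label{lm locfin}
The variety $\mathfrak U$ is locally finite.
\end{lm}

\begin{proof}
Let $a_1,\dots,a_k\in P\in\mathfrak U$.
By Lemma~\ref{lm words}, the injective map $x\mapsto\sigma_x$ sends the subloop generated by the $a_i$ into the group generated by $\sigma_1,\sigma_{a_1},\dots,\sigma_{a_k}$.
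This group is finite by Proposition~\ref{pr local}.
\end{proof}

Put $e_1=p_1\cdots p_{\ell-1}$.
To a loop identity $t=t'$ in $k$ variables we assign the group identity
\begin{equation}\label{grid}
\hat t(v,v^{y_1},\dots,v^{y_k})=\hat t'(v,v^{y_1},\dots,v^{y_k}),\qquad\text{where }v=y_0^{e_1}.
\end{equation}

\begin{lm}\label{lm translate}
A finite loop $P\in\mathfrak U$ satisfies $t=t'$ if and only if $\Gr(P)$ satisfies~\eqref{grid}.
\end{lm}

\begin{proof}
We may assume that $P$ is nontrivial, so that $\iota$ has order $2$.
Suppose that~\eqref{grid} holds, and substitute $y_0=\iota$ and $y_i=\rho_{a_i}$.
Then $v=\sigma_1$ and $v^{y_i}=\sigma_{a_i}$.
Lemma~\ref{lm words} gives $t(a_1,\dots,a_k)=t'(a_1,\dots,a_k)$.

Conversely, suppose that $P$ satisfies $t=t'$, and consider the series from Proposition~\ref{pr local} in $\Gr(P)$.
The subgroup $N_1$ has odd exponent dividing $e_1$.
The quotient $\Gr(P)/N_1$ is an elementary abelian $2$-group generated by the image of one conjugacy class, so its order is at most $2$.
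Hence $v^2=1$ for every value of $y_0$.
By Sylow's theorem, either $v=1$ or $v$ is conjugate to $\iota$.

If $v=1$, both sides of~\eqref{grid} equal $1$.
Otherwise, after conjugating all variables, we may assume that $v=\iota$.
Then each $v^{y_i}$ is a reflection $\sigma_{a_i}$, and~\eqref{grid} follows from Lemma~\ref{lm words}.
\end{proof}

For a subvariety $\mathfrak X\subseteq\mathfrak U$, let $\mathfrak X^\sharp$ be the variety generated by the groups $\Gr(P)$, where $P$ runs over the finite loops in $\mathfrak X$.
By Proposition~\ref{pr local}, $\mathfrak X^\sharp\subseteq\mathfrak W$.
By Lemmas~\ref{lm locfin} and~\ref{lm translate}, an identity $t=t'$ holds in $\mathfrak X$ if and only if~\eqref{grid} holds in $\mathfrak X^\sharp$.
So $\mathfrak X^\sharp$ determines $\mathfrak X$, and $\mathfrak U$ has only finitely many subvarieties.

Finally, fix $\mathfrak X\subseteq\mathfrak U$.
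For each subvariety of $\mathfrak U$ not contained in $\mathfrak X$, choose an identity of $\mathfrak X$ that fails in it.
These finitely many identities, together with those defining $\mathfrak U$, form a basis for $\mathfrak X$.
This applies to $\Var Q$ and to all its subvarieties, which proves the fourth statement.\hfill$\square$

\begin{rem}
{\upshape
Neither hypothesis of the fourth statement can be dropped: the first statement gives counterexamples among Bol loops of odd order, and the second among Bruck loops of even order.
We do not claim that the orders $p^{10}$ and $2^9$ are the least possible.}
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{Belkin} V.~P.~Belkin, Varieties of right alternative algebras, \textit{Algebra i Logika} \textbf{15} (1976), 491--508.
\bibitem{Bryant} R.~M.~Bryant, The laws of finite pointed groups, \textit{Bull. London Math. Soc.} \textbf{14} (1982), 119--123.
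\bibitem{Drensky} V.~Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.
\bibitem{Evans} T.~Evans, Identities and relations in commutative Moufang loops, \textit{J. Algebra} \textbf{31} (1974), 508--513.
\bibitem{FT} W.~Feit, J.~G.~Thompson, Solvability of groups of odd order, \textit{Pacific J. Math.} \textbf{13} (1963), 775--1029.
\bibitem{Gl64} G.~Glauberman, On loops of odd order, \textit{J. Algebra} \textbf{1} (1964), 374--396.
\bibitem{Gl68} G.~Glauberman, On loops of odd order II, \textit{J. Algebra} \textbf{8} (1968), 393--414.
\bibitem{Goodaire} E.~G.~Goodaire, Nilpotent right alternative rings and Bol circle loops, \textit{Comm. Algebra} \textbf{28} (2000), 2445--2459.
\bibitem{Isaev86} I.~M.~Isaev, Finite-dimensional right alternative algebras that do not generate finitely based varieties, \textit{Algebra i Logika} \textbf{25} (1986), 136--153.
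\bibitem{Isaev89} I.~M.~Isaev, Essentially non-finitely based varieties of algebras, \textit{Sibirsk. Mat. Zh.} \textbf{30} (1989), no.~6, 75--77.
\bibitem{IK} I.~M.~Isaev, A.~V.~Kislitsin, Identities in vector spaces and examples of finite-dimensional linear algebras having no finite basis of identities, \textit{Algebra and Logic} \textbf{52} (2013), 290--307.
\bibitem{KN} L.~G.~Kov\'acs, M.~F.~Newman, Cross varieties of groups, \textit{Proc. Roy. Soc. London Ser. A} \textbf{292} (1966), 530--536.
\bibitem{Kuzmin} A.~Kuz'min, Non-finitely based varieties of right alternative metabelian algebras, arXiv:1502.05431.
\bibitem{Neumann} H.~Neumann, \textit{Varieties of Groups}, Springer, 1967.
\bibitem{OP} S.~Oates, M.~B.~Powell, Identical relations in finite groups, \textit{J. Algebra} \textbf{1} (1964), 11--39.
\bibitem{PV} J.~D.~Phillips, P.~Vojt\v echovsk\'y, The varieties of loops of Bol--Moufang type, \textit{Algebra Universalis} \textbf{54} (2005), 259--271.
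\bibitem{Polin} S.~V.~Polin, Identities of finite algebras, \textit{Sibirsk. Mat. Zh.} \textbf{17} (1976), 1356--1366.
\bibitem{Robinson} D.~A.~Robinson, Bol loops, \textit{Trans. Amer. Math. Soc.} \textbf{123} (1966), 341--354.
\bibitem{Rowen} L.~H.~Rowen, \textit{Polynomial Identities in Ring Theory}, Academic Press, 1980.
\bibitem{VL79} M.~R.~Vaughan-Lee, Laws in finite loops, \textit{Algebra Universalis} \textbf{9} (1979), 269--280.
\bibitem{VL83} M.~R.~Vaughan-Lee, Nilpotence in permutable varieties, in: \textit{Universal Algebra and Lattice Theory}, Lecture Notes in Math. \textbf{1004}, Springer, 1983, 293--308.
\end{thebibliography}

\end{document}
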